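# Rotons, Saddle Points and Quantum Evaporation from Superfluid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linearized time dependent density functional equations for rotons, phonons and atoms at a smooth helium surface. The solution is semiclassical, holds for a general functional, and comes with error estimates. Evaporation by $R^+$ rotons sets in at the mountain-pass energy $\omega_s$ of the local dispersion law. Near $\omega_s$ all elastic probabilities are explicit functions of energy and angle. With inelastic losses they obey identities from which the losses cancel. For the Orsay–Trento functional we estimate $\omega_s\simeq10$ K, almost 4 K below the previously accepted classical threshold.

---

A roton or an energetic phonon that reaches the free surface of superfluid ⁴He can give its whole energy to one atom and eject it [1]. Rotons come in two kinds, $R^+$ and $R^-$, with group velocity parallel and antiparallel to the momentum. The two kinds evaporate atoms with very different efficiency.

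Maris [2] and Mulheran and Inkson [3] followed classical orbits through a locally uniform liquid. They found a barrier that stops every roton below the maxon energy $\Delta^*\simeq14$ K. Dalfovo, Fracchetti, Lastri, Pitaevskii and Stringari [4] then solved the time dependent density functional equations numerically, using the Orsay–Trento functional [5]. They obtained large evaporation probabilities below $\Delta^*$ and attributed them wholly to quantum effects.

Later work [6,7] found that several elements of the scattering matrix are numerically very small. If these are assumed to vanish, unitarity leaves one unknown function of energy. That function was computed only numerically, as were the probabilities in Beliaev-type theories [8] and in microscopic theories with inelastic channels [9]. Closed formulas exist for a sharp solid wall [10], where there is no atom channel. To our knowledge three things are still missing:

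- (i) a criterion for classical evaporation that applies to any functional;
- (ii) a derivation of the vanishing elements, and a formula for the remaining function;
- (iii) relations among the probabilities that survive inelastic losses.

This Letter supplies all three in the semiclassical limit. We show that evaporation is controlled by a saddle of the local dispersion law, with energy $\omega_s$, from which orbits diverge at a rate $\Omega$. The function left open in Refs. [6,7] is

$$T=\frac1{1+\exp[-2\pi(\omega-\omega_s)/\Omega]} .\tag{1}$$

The passage through a single saddle is a known problem. It goes back to Kemble [11] and has been treated rigorously for general operators [12], including nonselfadjoint ones [13]. We rederive the version we need. Our contribution is to identify the saddle, to determine how it connects the channels, and to obtain the full scattering matrix.

We set $\hbar=1$. The liquid lies at negative $z$. The conserved parallel wave number is $q$, the normal one is $k$, and $p=(q^2+k^2)^{1/2}$. In terms of $u=f+g$ and $v=f-g$, where $f$ and $g$ are the particle and hole amplitudes, the equations of Ref. [4] read

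$$Lv=Zu,\qquad Ku=Zv,\tag{2}$$

with $Z=\omega$. Both $L$ and $K$ contain $-\nabla^2/2m+U$, where $U$ is the mean field minus the chemical potential $\mu$. In addition, $L$ contains the backflow term and $K$ the second density derivative of the correlation energy.

The semiclassical limit is defined as usual. We replace the profiles $\rho_0(z)$ and $U(z)$ by $\rho_0(hz)$ and $U(hz)$ and let $h\to0$. The physical surface is $h=1$. With $x=hz$ and $k\to-ih\partial_x$, the operators become Weyl quantizations $\mathrm{Op}(\cdot)$ of functions of $(x,k)$ [14]. We use only the following properties.

- (a) $L$ and $K$ are real and symmetric. Their symbols are smooth and have expansions $\ell+O(h^2)$ and $\kappa+O(h^2)$ in powers of $h$, with all derivatives $O(1+k^2)$. The functions $\ell,\kappa$ depend on $x$ and $p$, and exceed $ck^2$ at large $|k|$ for some $c>0$.
- (b) For $x\le-X$ and $x\ge X$ the symbols equal those of the bulk liquid and of the vacuum, up to terms $O(h^\infty|x|^{-\infty})$.
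- (c) Losses, such as ripplon emission, enter through an optical potential: $Z=\omega+\frac{ih}2\mathrm{Op}(\gamma)$. The function $\gamma(x,k)\ge0$ is bounded with all its derivatives, is even in $k$, and vanishes for $|x|\ge X$. The elastic theory is $\gamma=0$.

Properties (a) and (b) hold for isotropic functionals built from products and short-range convolutions. This includes that of Ref. [5], once its long tails are cut off at some large distance. No term of order $h$ appears in (a), because reflection invariance would make it odd in $k$ while reality makes it even.

The local dispersion law is $\varepsilon(x,k)=(\ell\kappa)^{1/2}$, set to zero where $\ell\kappa\le0$. In the bulk it has the usual phonon–maxon–roton shape, with roton gap $\Delta$. We take $q$ below the maxon wave number and work in the window

$$\max(\Delta,\ |\mu|+q^2/2m)<\omega<\Delta^*,$$

excluding the phonon threshold. The incoming waves have normal wave numbers $k_+$ for $R^+$, $-k_-$ for $R^-$, $-k_a$ for atoms, and $k_p$ for phonons when that channel is open. All $k_j$ are positive, and outgoing waves have the opposite signs. Reference [4] deals with the case of closed phonon channel.

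As in Refs. [4,6], the matrix $S$ is defined by the bounded solutions of Eq. (2) with prescribed incoming waves, normalized to unit flux $|\partial_k\varepsilon|(|f|^2-|g|^2)$. The probability of the process $i\to j$ is $P_{ij}=|S_{ij}|^2$. The system (2) is symmetric under transposition, so $S_{ij}=S_{ji}$ for any $\gamma$. For $\gamma=0$ the matrix is unitary.

We first reduce Eq. (2) to a scalar equation. Eliminating $v$ gives $(LZ^{-1}K-Z)u=0$. The symbol of this operator is

$$\frac{\ell\kappa-\omega^2}{\omega}+\frac{h}{2i\omega}\{\ell,\kappa\}-ih\gamma\,\frac{\ell\kappa+\omega^2}{2\omega^2}+O(h^2),\tag{3}$$

where $\{a,b\}=\partial_ka\,\partial_xb-\partial_xa\,\partial_kb$. Call a term *negligible* if it is $O(h^\infty)N$, where $N$ is the $L^2$ norm of $u/(1+|x|)$. By ellipticity, $u$ is negligible in phase space away from the curve $\Sigma=\{\varepsilon=\omega\}$.

We consider only curves $\Sigma$ without compact components. The sign of $\ell$ cannot change along $\Sigma$, so $\ell>0$ on it. Conjugation by $\mathrm{Op}(\ell^{1/2})$ then cancels the Poisson bracket in (3). Next we multiply on both sides by $\mathrm{Op}([\omega/(\varepsilon+\omega)]^{1/2})$, and on the left by a suitable factor $1+O(h)$. Near $\Sigma$ this gives

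$$\mathrm{Op}\!\left(\varepsilon-\omega-\tfrac{ih}{2}\gamma+O(h^2)\right)w=0 .\tag{4}$$

To leading order $|f|^2-|g|^2=\omega|u|^2/\ell=\omega|w|^2/2$ on $\Sigma$. The flux of $w$ is therefore the physical flux, up to a constant.

We use the standard propagation theorem for operators of real principal type [14]. Along a regular arc of $\Sigma$, a solution of (4) equals a multiple of one WKB state plus a negligible term. Its flux changes by the factor $\exp(-\int\gamma\,d\tau)[1+O(h)]$, where $\tau$ is the time on the orbit $\dot x=\partial_k\varepsilon$, $\dot k=-\partial_x\varepsilon$.

For $|x|>X$ the WKB coefficients are the plane-wave amplitudes. To see this, cut $u$ off smoothly to one side, take the Fourier transform, and divide by the bulk or vacuum symbol. The simple real zeros of the symbol give the plane waves, and the rest is negligible away from the cutoff.

In every case below, each part of $\Sigma$ is reached from the incoming waves in finitely many steps, and each step costs at most a fixed power of $h$. Hence $N\le Ch^{-M}\max|A_{\rm in}|+O(h^\infty)N$, where $A_{\rm in}$ are the incoming amplitudes. The last term can be absorbed. Negligible terms thus contribute $O(h^\infty)$ to $S$.

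We now turn to point (i). Define the mountain-pass energy

$$\omega_s=\inf_{\mathcal C}\ \max_{(x,k)\in\mathcal C}\varepsilon(x,k),\tag{5}$$

where $\mathcal C$ runs over paths from the bulk roton minimum, at $x=-X$ and $k>0$, to the vacuum point $(X,0)$. Fix an energy at which $\Sigma$ has neither critical points nor compact components. Then $\Sigma$ consists of disjoint orbits, each joining an incoming wave to an outgoing one. All elements of $S$ not joined by an orbit are $O(h^\infty)$.

An orbit that meets the axis $k=0$ shares a point with its mirror image under $k\to-k$, and so coincides with it. Such an orbit describes specular reflection. Every other orbit preserves the sign of $k$. The processes $R^-\to$ atom and $R^+\to$ phonon reverse that sign. For every functional, therefore,

$$P_{-a}=O(h^\infty),\qquad P_{+p}=O(h^\infty).\tag{6}$$

Suppose next that $\omega>\omega_s$. Then some path $\mathcal C$ lies in $\{\varepsilon<\omega\}$. Extend it horizontally to $x=\pm\infty$. It separates the ends $k_+$ and $k_a$ from all other ends of $\Sigma$, and no orbit can cross it. The incoming $R^+$ orbit must therefore leave as an atom.

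Conversely, suppose that this orbit leaves as an atom. Shift it slightly toward lower $\varepsilon$ and add vertical segments at $x=\pm X$. The result is a path $\mathcal C$ on which $\varepsilon<\omega$, so $\omega>\omega_s$. We have proved that

$$P_{+a}=\begin{cases}O(h^\infty),&\omega<\omega_s,\\[2pt] \exp(-\int\gamma\,d\tau)+O(h),&\omega>\omega_s.\end{cases}\tag{7}$$

Equation (7) contains the rule of Refs. [2,3] as a special case. Every path must cross the bulk maxon wave number. If $\varepsilon\ge\Delta^*$ there for all $x$, then $\omega_s\ge\Delta^*$. This happens, for example, for a linear interpolation between the bulk and free-atom curves.

In general, let $\Delta(x)$ and $\Delta^*(x)$ be the local roton and maxon energies. Follow the roton minimum up to a point $x_1$ where both extrema still exist at $p>q$. Descend to $k=0$ there, and continue along the axis. This path gives

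$$\omega_s\le\max\Big\{\max_{x\le x_1}\Delta(x),\ \Delta^*(x_1),\ \max_{x\ge x_1}\varepsilon(x,0)\Big\}.\tag{8}$$

If the local maxon energy falls toward the surface, the first two entries are below $\Delta^*$. In helium the maxon energy does fall as the density is lowered, according to both neutron data and simulations [15].

Points (ii) and (iii) concern energies close to $\omega_s$. Let $A$ and $B$ be the components of $\{\varepsilon<\omega_s\}$ that contain, respectively, the bulk rotons with $k>0$ and the vacuum atoms. We add one hypothesis.

- (d) The energy $\omega_s$ lies inside the window, and $A$ does not meet $k=0$. The sets $A$ and $B$ touch at a nondegenerate saddle $s$. This point and its mirror image $\bar s$ are the only critical points on the level $\omega_s$, and that level has no compact component.

Hypothesis (d) fixes how the channels are connected. The boundary curves of $A$ and $B$ through $s$ cannot be closed, since a closed one would separate two unbounded sets. The only ends available to the boundary of $A$ are $k_+$ and $k_-$. That curve therefore runs from the incoming $R^+$ through $s$ to the outgoing $R^-$. For $B$ there are two cases.

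In the *three-channel case*, $B$ contains no bulk phonons. This is always so at the angles of Ref. [4]. If the phonon channel is open, it is then decoupled. The boundary curve of $B$ must join $-k_a$ to $k_a$. It is its own mirror image, so it passes through $\bar s$, crosses the axis once, and passes through $s$. We call the arc from $\bar s$ to $s$ the inner leg.

In the *four-channel case*, $B$ contains the bulk phonons. A path in $B$ from the liquid to the vacuum separates the ends $k_p,k_a$ from their mirror images. The boundary curve through $s$ thus runs from the incoming phonon to the outgoing atom. No leg joins $s$ and $\bar s$.

To solve Eq. (4) near $s$, put

$$\theta=\frac{2\pi(\omega-\omega_s)}{h\Omega},\qquad \Omega^2=\left(\varepsilon_{xk}^2-\varepsilon_{xx}\varepsilon_{kk}\right)_s,\tag{9}$$

and keep $\theta$ in a bounded interval. Choose canonical coordinates $(y,\eta)$ whose axes are the separatrices. Then $\varepsilon-\omega_s=e(y,\eta)\,y\eta$ with $e(0,0)=\Omega$. The signs can be chosen so that the incoming $R^+$ leg is $\eta>0$ and the outgoing atom leg is $y>0$. The outgoing $R^-$ leg is then $y<0$, and the inner or phonon leg is $\eta<0$.

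This change of coordinates is implemented by a microlocally unitary Fourier integral operator, which can be chosen to transform Weyl symbols with error $O(h^2)$ [12,13]. We also multiply on both sides by $\mathrm{Op}(e^{-1/2})$. The symbol becomes

$$y\eta-h\varphi+O(h^2),\qquad \varphi=\frac{\Omega\theta/2\pi+i\gamma/2}{e}.$$

Any smooth $\varphi$ can be written as $\varphi(0,0)+\{y\eta,a\}+y\eta\,b$, with $b$ smooth and

$$a=\int_0^y\frac{\varphi(y',0)-\varphi(0,0)}{y'}\,dy'-\int_0^\eta\frac{\varphi(0,\eta')-\varphi(0,0)}{\eta'}\,d\eta' .$$

Indeed, $\varphi-\varphi(0,0)-\{y\eta,a\}$ vanishes on both axes. Conjugation by $\mathrm{Op}(\exp ia)$ removes the bracket, and left multiplication by $1+h\,\mathrm{Op}(b)$ removes $y\eta\,b$. Repeating the step at each order in $h$ and summing asymptotically, we obtain near the origin

$$(Q-h\nu)w=0,\qquad Q=-ih\left(y\partial_y+\tfrac12\right),\qquad \nu=\frac\theta{2\pi}+\frac{i\gamma(s)}{2\Omega}+O(h),\tag{10}$$

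up to negligible terms.

Equation (10) has exact solutions whose Fourier transform is $d_\pm|\eta|^{-1/2-i\nu}$ on $\pm\eta>0$. Here $d_\pm$ are the amplitudes on the two incoming legs. These are all the solutions, up to negligible terms, as we now show.

After subtracting one of them, we may assume that $w$ is negligible on the incoming legs. Set $W=\chi(y)\chi(-ih\partial_y)w$, where $\chi$ is a narrow cutoff equal to 1 on $[-\delta,\delta]$. Then $F=(Q-h\nu)W$ is negligible for $|y|<\delta$, because there the commutator with the cutoffs meets $\Sigma$ only on the incoming legs. Since $W$ is bounded and $\mathrm{Im}\,\nu>-1/2$, integration of this first-order equation gives

$$W(y)=\frac ih\int_0^\infty \exp[(i\nu-\tfrac12)\tau]\,F\big(y\exp(-\tau)\big)\,d\tau .$$

Thus $W$ is negligible for $|y|<\delta$, as claimed.

Inverting the Fourier transform with Euler's integral, we find $w=c_\pm|y|^{-1/2+i\nu}$ on $\pm y>0$, with

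$$c_\pm=t\,d_\pm+r\,d_\mp,\qquad \begin{Bmatrix}t\\ r\end{Bmatrix}=\frac{h^{-i\nu}\,\Gamma(\frac12-i\nu)}{\sqrt{2\pi}}\,\exp\!\Big[\pm\Big(\frac{\pi\nu}2+\frac{i\pi}4\Big)\Big].\tag{11}$$

In particular,

$$|r/t|^2=e^{-\theta}\,[1+O(h)].\tag{12}$$

The loss at the saddle affects $t$ and $r$ separately, but it cancels from the modulus of their ratio.

Propagation between $s$ and infinity in channel $j$ multiplies the amplitude by a factor $\alpha_j$, whose modulus is bounded above and below. For $\gamma=0$ the function $a$ is real, so all our transformations preserve the flux to leading order and $|\alpha_j|=1+O(h)$.

In the three-channel case, let $\beta_j$ be the amplitude delivered to $s$ along the inner leg by a unit wave incident in channel $j=a,-$. By Eq. (11) applied at $\bar s$, it is bounded above and below by powers of $h$. No leg leads from $s$ back to $\bar s$. Hence, up to $O(h^\infty)$,

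$$S_{++}=0,\quad S_{+a}=\alpha_+t\,\alpha_a,\quad S_{+-}=\alpha_+r\,\alpha_-,\quad S_{ja}=\beta_j\,r\,\alpha_a,\quad S_{j-}=\beta_j\,t\,\alpha_- .\tag{13}$$

In the four-channel case $S_{+a}$ and $S_{+-}$ have the same form, while $S_{pa}=\alpha_pr\,\alpha_a$ and $S_{p-}=\alpha_pt\,\alpha_-$. Apart from their transposes, all other elements are $O(h^\infty)$.

Consider first the elastic theory. Unitarity gives $P_{+a}+P_{+-}=1+O(h^\infty)$, and Eq. (12) fixes the ratio of the two terms. In both cases, therefore,

$$\boxed{\;T\equiv P_{+a}=\frac1{1+e^{-\theta}}+O(h).\;}\tag{14}$$

With three channels, orthogonality of the rows $+$ and $a$ of (13) gives $|\alpha_a|=|\alpha_-|$. Then $P_{aa}/P_{a-}=(1-T)/T$, while $P_{aa}+P_{a-}=1-T$. Up to $O(h^\infty)$ we obtain

$$P_{++}=0,\quad P_{+-}=1-T,\quad P_{-a}=T(1-T),\quad P_{aa}=(1-T)^2,\quad P_{--}=T^2 .\tag{15}$$

With four channels, unitarity of the remaining $2\times2$ block gives, to the same accuracy,

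$$P_{p-}=T,\quad P_{pa}=P_{+-}=1-T,\quad P_{aa}=P_{pp}=P_{++}=P_{--}=P_{-a}=P_{+p}=0 .\tag{16}$$

The relations (15) and (16) were obtained in Refs. [6] and [7] by assuming the zeros. Here the zeros are derived to all orders in $h$, and $T$ is determined.

The angular dependence also follows. Since $\varepsilon$ depends on $k$ only through $p$, the point $s$ is a saddle in the $(x,p)$ plane, at some $p_s>q$. As long as this saddle is the pass, $\omega_s$ does not depend on $q$, and

$$\Omega(q)=\Omega_0\sqrt{1-q^2/p_s^2},\tag{17}$$

where $\Omega_0$ is given by (9) with $k$ replaced by $p$. Two constants and $p_s$ thus describe both regimes, on either side of the phonon threshold.

For arbitrary $\gamma$, the factors $\alpha_j$ and $\beta_j$ cancel from suitable products of the elements (13). Using the symmetry of $S$, we find in the three-channel case

$$\boxed{\;P_{-a}^2=P_{aa}P_{--}\,[1+O(h^\infty)],\qquad \frac{P_{+a}P_{-a}}{P_{+-}P_{aa}}=e^{2\theta}\,[1+O(h)].\;}\tag{18}$$

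In the four-channel case,

$$\frac{P_{+a}P_{p-}}{P_{+-}P_{pa}}=e^{2\theta}\,[1+O(h)].\tag{19}$$

Neither the strength nor the shape of $\gamma$ appears in these identities. They allow $\omega_s$ and $\Omega$ to be extracted from an absorbing surface.

Since $P_{--}\le1$, the first identity gives $P_{-a}\le\sqrt{P_{aa}}$, up to $O(h^\infty)$. An atomic reflectivity below 1%, as observed [16], then limits $R^-$ evaporation to 10%. No such limit applies to $R^+$. For example, absorption confined to the inner leg reduces $P_{aa}$, $P_{-a}$ and $P_{--}$ by the same factor and leaves $P_{+a}$ unchanged.

This completes the derivation. We end with an estimate for the physical surface, $h=1$, which is not covered by the error bounds. Neglecting $U$, the functional of Ref. [5] gives

$$\ell=\frac{p^2}{2m}\big\{1-\rho\,[V_J(0)-V_J(p)]\big\},$$

$$\kappa=\frac{p^2}{2m}+2\rho\Big[V_l(p)+c_2'\rho\,(2\Pi+\Pi^2)+2c_3''\rho^2(\Pi+\Pi^2)-\alpha_s\frac{p^2}{2m}\Big(1-\frac\rho{\rho_{0s}}\Big)^2e^{-p^2l^2/4}\Big].$$

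Here $V_l$, $V_J$ and $\Pi$ are the Fourier transforms of the screened Lennard-Jones potential, the backflow kernel and the averaging sphere. The constants are those of Ref. [5], for which $V_J(0)\simeq0$. Table I lists values obtained by hand from these formulas.

**Table I.** Local dispersion $\varepsilon$ in K at four densities $\rho$ in Å⁻³. The last digit is uncertain. The density 0.02184 Å⁻³ is that of the bulk liquid.

| $p$ (Å⁻¹) | 1.1 | 1.3 | 1.5 | 1.6 | 1.7 | 1.9 |
|---|---|---|---|---|---|---|
| $V_l$ (K Å³) | 454 | 291 | 83 | −19 | −109 | −241 |
| $V_J$ (Å³) | −24.34 | −25.76 | −26.70 | −27.05 | −27.29 | −27.37 |
| $\rho=0.02184$ | 13.90 | 13.44 | 12.03 | 11.08 | 10.11 | 8.85 |
| $\rho=0.016$ | 10.90 | 11.08 | 10.52 | 10.15 | 9.91 | 10.51 |
| $\rho=0.014$ | 9.93 | 10.34 | 10.16 | **10.06** | 10.11 | 11.35 |
| $\rho=0.012$ | 9.07 | 9.75 | 10.00 | 10.17 | 10.54 | 12.35 |

The table shows a saddle near $\rho=0.014$ Å⁻³ and $p_s=1.6$ Å⁻¹. Assuming no higher barrier in the dilute tail, $\omega_s\simeq10.1$ K. Finite differences give $\Omega_0\simeq1.1\times10^3\ \text{K Å}^4\,|d\rho/dz|$. For a Fermi-function profile of 10–90% thickness 6 Å this is $\Omega_0\simeq4$ K. The neglected $U$ is about $-0.3$ K at the saddle.

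Nothing has been fitted to scattering data. At normal incidence, Ref. [7] reports $P_{pa}\simeq0.5$ near 10 K, where Eqs. (14) and (16) place the midpoint. At 11 K, Eq. (1) gives $T\simeq0.8$, against 0.65–0.68 in Ref. [7]. At $q=0.7$ Å⁻¹ the saddle nearly coincides with the atomic threshold, so (d) is marginal. There Eq. (1) gives $T\simeq0.8$ at 10.8 K and 0.9 at 11.3 K, against $1-P^{+-}\simeq0.7$ and 0.8 in Ref. [4]. The leading order is thus too high by 0.1 to 0.15.

In summary:

- The classical threshold for $R^+$ evaporation is the mountain-pass energy (5). By our estimate, the energies 10.8 and 11.3 K of Ref. [4] lie above it, so $R^+$ evaporation there is classically allowed.
- Evaporation by $R^-$ rotons is classically forbidden for every functional. In the three-channel case it proceeds by transmission at one saddle and reflection at the other, which explains the factor $T(1-T)$.
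- Near $\omega_s$, Eqs. (14)–(17) give all elastic probabilities in closed form, with or without phonons.
- The identities (18) and (19) hold for any absorption of the form (c).

These results are asymptotic in $h$ and are not uniform at the channel thresholds. In particular, Eq. (14) does not describe the vanishing of $T$ at the roton minimum. We have not calculated $\gamma$, which requires a microscopic theory such as that of Ref. [9]. Equations (18) and (19) can be tested against such a theory, or against experiment, without knowing it.
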